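\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}

\def\A{\mathcal{A}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}

\title{Short proofs of the Pach--Tardos lower bounds for epsilon-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pach and Tardos proved that a dual range space of VC-dimension 2, induced by axis-parallel rectangles, may require $\eps$-nets of size $\Omega\left(\frac1\eps\log\frac1\eps\right)$. We derive their theorem from a short induction on a chessboard, whose only step is a choice between two ways of halving a pair of dominoes. The proof uses no outside result, and it works for every $\eps$ and every sufficiently large number of rectangles.

\smallskip

We also obtain their $\Omega\left(\frac1\eps\log\log\frac1\eps\right)$ bound for primal range spaces of rectangles, by counting unions of lines in a grid.
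\end{abstract}

\section{Introduction}

A {\em range space} $(X,\R)$ consists of a finite set $X$ of {\em points} and a family $\R$ of sets, called {\em ranges}. A set $Y\subseteq X$ is {\em shattered} if each of its subsets has the form $R\cap Y$ with $R\in\R$, and the {\em VC-dimension} is the maximum size of a shattered set. An {\em $\eps$-net} is a subset of $X$ that meets every range containing at least $\eps|X|$ points of $X$. A finite family of rectangles induces a {\em dual range space}: its points are the rectangles, and each $q\in\mathbb{R}^2$ contributes the range formed by the rectangles containing $q$. Throughout, logarithms are binary and $0<\eps<1$.

\medskip

Haussler and Welzl \cite{HaW87} showed that bounded VC-dimension guarantees $\eps$-nets of size $O\left(\frac1\eps\log\frac1\eps\right)$. For abstract range spaces this cannot be improved \cite{KoPW92}. In geometry one can often do better: for points in the plane and axis-parallel rectangles, Aronov, Ezra, and Sharir \cite{ArES10} found nets of size $O\left(\frac1\eps\log\log\frac1\eps\right)$. The first superlinear lower bound in such a simple geometric setting is due to Alon \cite{Al12}. Pach and Tardos \cite{PaT10b,PaT13} then matched both upper bounds by examples built from rectangles.

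\medskip

Kupavskii, Mustafa, and Pach extended the logarithmic example to higher dimensions. In the plane, their key lemma reads as follows (see also \cite{CsKM18}). We quote it only for comparison.

\medskip
\noindent{\bf Theorem A.} (Kupavskii, Mustafa, Pach \cite{KuMP16}) {\em For every $d\ge2$, there is a family of $(d+3)2^{d-2}$ axis-parallel rectangles in which any subfamily can be pierced by $2^{d-1}$ points that avoid all the remaining rectangles.}

\subsection{New proofs}

Our main purpose is to give a simpler proof of the principal theorem of Pach and Tardos. We do not optimize the constants.

\medskip
\noindent{\bf Theorem 1.} {\em For every $\eps$ and every $n>n_0(\eps)$, there are $n$ distinct axis-parallel rectangles in the plane whose dual range space has VC-dimension 2 and has no $\eps$-net of size less than $\frac1{128}\cdot\frac1\eps\log\frac1\eps$.}

\medskip

It has two consequences for primal range spaces.

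\medskip
\noindent{\bf Theorem 2.} {\em For every $\eps$ and every $n>n_0(\eps)$, the same lower bound holds for a range space of VC-dimension 2 formed by $n$ points in $\mathbb{R}^4$ and a family of axis-parallel boxes with a vertex at the origin.}

\medskip
\noindent{\bf Theorem 3.} {\em Theorem 2 remains true with half-spaces in place of boxes.}

\medskip

The first proof of Theorem 1, in \cite{PaT10b}, imports an inequality on independent sets from \cite{PaT10a}. The simplest earlier proof known to us is the self-contained one in the journal version \cite{PaT13}. It uses a parity rule to attach to a given net an auxiliary family of dyadic rectangles. It then decomposes this family into chains, and verifies that each chain has a common point not covered by the net.

We keep essentially the same rectangles, and our Lemma 2.1 is a variant of Theorem A. The simplification is in the proof. We generate the rectangles recursively, so that the only thing to remember from one step to the next is that each column of a chessboard has one marked cell. No auxiliary family, parity rule or chain decomposition is needed. A single explicit trimming then yields any large number of distinct rectangles, together with their VC-dimension. The use of crossing rectangles to bound the VC-dimension, and the reductions giving Theorems 2 and 3, come from \cite{PaT10b}. A related inductive choice between opposite quarters of dyadic rectangles appears in the proof of the small ball inequality by Bilyk and Feldheim \cite{BiF15}.

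\medskip

For the remaining theorem of Pach and Tardos, we change the construction as well.

\medskip
\noindent{\bf Theorem 4.} {\em For every $\eps$ and every $n>n_0(\eps)$, there is a range space of VC-dimension at most 2, formed by $n$ points in the plane and a family of axis-parallel rectangles, that has no $\eps$-net of size less than $\frac1{768}\cdot\frac1\eps\log\log\frac1\eps$.}

\medskip

The proof in \cite{PaT10b} exposes a random point set digit by digit and takes a union bound over all candidate nets; see \cite{CaXZ26} for a refinement with a better constant. Ours estimates a single probability in a fixed grid and applies the Sauer--Shelah lemma. This approach is close to the probabilistic lower bounds of Eisenstat and Angluin \cite{EiA07} and Eisenstat \cite{Ei09} for the VC-dimension of $k$-fold unions. The idea of looking for the example inside a hypergraph whose edges pairwise share at most one point is taken from Hoshen and Samotij \cite{HoS26}.

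\subsection{Organization}

Section 2 proves Theorems 1, 2, and 3 from first principles. Section 3 proves Theorem 4 and is not needed for the other three. The last section contains two remarks.

\section{Halving dominoes---Proofs of Theorems 1--3}

View the square $[0,2^d)^2$ as a chessboard with $2^d$ columns. Its {\em cells} are the unit squares $[a,a+1)\times[b,b+1)$ with integer $a,b$. We define a family $\R_d$ of rectangles on this board, starting with $\R_0=\emptyset$. To obtain $\R_{d+1}$, stretch $\R_d$ horizontally by a factor of 2, and put one copy in the lower half and one in the upper half of the next board. Then add the lower half of every other column:
$$T_a=[2a,2a+1)\times[0,2^d),\qquad 0\le a<2^d.$$
Since $|\R_{d+1}|=2|\R_d|+2^d$, we have $|\R_d|=d2^{d-1}$. Each member of $\R_d$ has area $2^{d-1}$ and is a product of two {\em dyadic} intervals, that is, intervals $[a2^i,(a+1)2^i)$ with integers $a,i\ge0$. Any two dyadic intervals are nested or disjoint.

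\medskip
\noindent{\bf Lemma 2.1.} {\em For every $\A\subseteq\R_d$, one can mark one cell in each column so that a member of $\R_d$ contains a marked cell if and only if it belongs to $\A$.}

\medskip
\noindent{\bf Proof.} For $d=0$, mark the only cell. Given $\A\subseteq\R_{d+1}$, apply the induction hypothesis to each of the two copies of $\R_d$. Stretching turns the marked cells into horizontal dominoes, and each pair of columns $2a,2a+1$ holds one lower and one upper domino. A rectangle of either copy contains both cells of a domino or neither, so for these rectangles it does not matter which cell of each domino we keep. If $T_a\in\A$, keep the left cell of the lower domino and the right cell of the upper one. Otherwise, keep the other two cells:
$$
T_a\in\A:\quad
\begin{array}{|c|c|}\hline &\bullet\\ \hline\hline \bullet& \\ \hline\end{array}
\qquad\qquad
T_a\notin\A:\quad
\begin{array}{|c|c|}\hline \bullet& \\ \hline\hline &\bullet\\ \hline\end{array}
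$$
Now each column has one marked cell, and $T_a$ contains one exactly when $T_a\in\A$. $\Box$

\medskip

Call a range space $(X,\R)$ {\em $k$-shattered} if every subset of $X$ is a union of at most $k$ sets $R\cap X$ with $R\in\R$. By the pigeonhole principle, such a space has no small nets, even if its points are repeated.

\medskip
\noindent{\bf Lemma 2.2.} {\em Take a $k$-shattered range space with $m$ points, and let $n\ge m\ge1$. Replace each point by $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ copies lying in the same ranges, $n$ copies in all. If $\eps\le1/(4k)$, then every $\eps$-net of the resulting space has more than $m/2$ elements.}

\medskip
\noindent{\bf Proof.} If $|S|\le m/2$, then at least $m/2$ of the original points have no copy in $S$. Their copies form a set of size at least $\frac m2\lfloor\frac nm\rfloor\ge\frac n4$, which is a union of at most $k$ ranges. One of these ranges has at least $n/(4k)\ge\eps n$ elements, and it misses $S$. $\Box$

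\medskip
\noindent{\bf Proof of Theorem 1.} Let $d=\max(1,\lfloor\log\frac1\eps\rfloor-2)$, $m=d2^{d-1}$, and $n>m$. Make a list of length $n$ in which each member of $\R_d$ occurs $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ times. Order it by nondecreasing height, hence by nonincreasing width. Trim the $j$th entry $[x,x')\times[y,y')$ to
$$Q_j=I_j\times J_j=\left[x,\;x'-\tfrac j{n+1}\right]\times\left[y,\;y'-1+\tfrac j{n+1}\right].$$
The rectangles $Q_1,\ldots,Q_n$ are distinct, and none has lost a point of $\mathbb{Z}^2$.

\smallskip

If $i<j$ and $Q_i$ meets $Q_j$, then the dyadic intervals they came from are nested, so $I_i\supset I_j$ and $J_i\subset J_j$, both strictly. Hence, if $Q_i,Q_j,Q_l$ have a common point and $i<j<l$, then
$$Q_i\cap Q_l=I_l\times J_i\subseteq Q_j.$$
Thus no triple is shattered. Two trimmed copies of the same rectangle intersect and neither contains the other, so they form a shattered pair. The VC-dimension is therefore 2.

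\smallskip

Suppose that $\eps\le1/8$, so that $2^{d+2}\le1/\eps<2^{d+3}$. Represent each cell by its lower left corner. By Lemma 2.1, the ranges defined by the points of $\mathbb{Z}^2$ make $\R_d$ a $2^d$-shattered space. These ranges are unaffected by trimming, so by Lemma 2.2 every $\eps$-net for $Q_1,\ldots,Q_n$ has size greater than
$$\frac m2=\frac{2^{d+3}\cdot4d}{128}\ge\frac{2^{d+3}(d+3)}{128}>\frac1{128}\cdot\frac1\eps\log\frac1\eps.$$
If $\eps>1/8$, the claimed bound is less than 1. In this case $d=1$ and every $Q_j$ contains the origin, so an $\eps$-net cannot be empty. $\Box$

\medskip
\noindent{\bf Proof of Theorem 2.} Translate the rectangles $Q_j$ into the open positive quadrant. Every range of their dual space, including the empty one, is then defined by a point $(u,v)$ with $u,v>0$. We have
$$(u,v)\in[x,x']\times[y,y']\iff\left(x,\tfrac1{x'},y,\tfrac1{y'}\right)\in[0,u]\times\left[0,\tfrac1u\right]\times[0,v]\times\left[0,\tfrac1v\right].$$
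So the range space of Theorem 1 is isomorphic to one of the required kind. $\Box$

\medskip
\noindent{\bf Proof of Theorem 3.} For a point $p$ of the space in Theorem 2, let $\rho_i(p)$ be the rank of its $i$th coordinate among the distinct $i$th coordinates of the $n$ points. Each box selects the points with $\rho_i(p)\le s_i$ for $i=1,\ldots,4$, where the $s_i$ are integers depending on the box. These four conditions hold if and only if
$$\sum_{i=1}^4 5^{-s_i}\,5^{\rho_i(p)}\le4.$$
After the substitution $p\mapsto(5^{\rho_1(p)},\ldots,5^{\rho_4(p)})$, the same ranges are therefore cut out by half-spaces. $\Box$

\section{Proof of Theorem 4}

We use the Sauer--Shelah lemma \cite{Sa72,Sh72} in the following form. If $0<s\le N$ and a family of subsets of an $N$-element set shatters no set of size greater than $s$, then it has at most $\sum_{i\le s}\binom Ni\le(eN/s)^s$ members.

\smallskip

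Let $r\ge2$ be even, and put
$$D=2^r,\qquad V=\{0,\ldots,r-1\}^D,\qquad N=|V|,\qquad k=N/(2r).$$
A {\em line} is an $r$-element subset of $V$ obtained by fixing all coordinates but one. There are $DN/r=2Dk$ lines, every point lies on $D$ of them, and two distinct lines share at most one point.

\medskip
\noindent{\bf Lemma 3.1.} {\em There is a set $X\subseteq V$ with $|X|>kr/16$ on which the lines form a $k$-shattered range space.}

\medskip
\noindent{\bf Proof.} Choose lines $L_0,L_1,\ldots,L_k$ uniformly and independently, and set $U=L_1\cup\cdots\cup L_k$. If $L_0\subseteq U$, then either $L_0$ equals one of $L_1,\ldots,L_k$, or the $r$ points of $L_0$ lie, respectively, on lines $L_i$ with $r$ distinct indices $i\ge1$. Hence
$$\Pr[L_0\subseteq U]\le\frac k{2Dk}+k^r\left(\frac1{2k}\right)^r\le2^{1-r}\le2^{-r/2}.$$
Let $\U$ be the family of possible values of $U$. For $W\in\U$, let $\lambda(W)>0$ be the fraction of all lines that are contained in $W$. Then $\Pr[U=W]\le\lambda(W)^k$, and Jensen's inequality gives
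$$|\U|\ge\sum_{W\in\U}\Pr[U=W]\,\lambda(W)^{-k}\ge\big(\mathbb{E}\,\lambda(U)\big)^{-k}=\Pr[L_0\subseteq U]^{-k}\ge2^{rk/2}.$$
As $2^{rk/2}=2^{N/4}>(32e)^{N/32}$, the family $\U$ shatters a set $X$ of size greater than $N/32=kr/16$. $\Box$

\medskip
\noindent{\bf Proof of Theorem 4.} If $\eps>1/64$, the claimed bound is less than 1, and a single rectangle containing all the points will do. Otherwise, let $r\ge2$ be the largest even integer with $4r^{2^r}\le1/\eps$. By maximality,
$$\log\tfrac1\eps<2+2^{r+2}\log(r+2)\le2^{3r}.$$

Place $z\in V$ at the point of $\mathbb{Z}^2$ whose coordinates, written in base $r$, are $z_1z_2\ldots z_D$ and $z_D\ldots z_2z_1$. (This is the classical digit-reversal set of van der Corput.) A line with free coordinate $i$ is specified by the $i-1$ leading digits of the abscissa and the $D-i$ leading digits of the ordinate. It is therefore cut out by an axis-parallel rectangle composed of cells. Fix one such rectangle for each line.

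Take $t=\lfloor1/(4k\eps)\rfloor\ge1$ widely separated translates of the set $X$ from Lemma 3.1, together with their rectangles. They form a $tk$-shattered range space, and $\eps\le1/(4tk)$. Since $t\ge1/(8k\eps)$, this space has $m>tkr/16\ge r/(128\eps)$ points. For $n\ge m$, apply Lemma 2.2, realizing the copies of each point by distinct points of its cell. Every $\eps$-net has size greater than
$$\frac m2>\frac r{256\,\eps}>\frac1{768}\cdot\frac1\eps\log\log\frac1\eps.$$
Finally, a shattered triple would come from three distinct points in one translate of $X$, two of which lie on two distinct lines. This is impossible, so the VC-dimension is at most 2. $\Box$

\section{Concluding remarks}

\noindent{\bf 1.} Lemma 2.1 is optimal up to a constant factor. The board has $4^d$ cells, so there are at most $4^{d2^d}$ ways to mark $2^d$ of them. Different subfamilies require different markings. Hence no family with the property stated in the lemma has more than $2d2^d=4|\R_d|$ members.

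\medskip

\noindent{\bf 2.} The count in Section 3 also recovers the recent $\Omega\left(\frac1\eps\log\frac1\eps\right)$ bound of Hoshen and Samotij \cite{HoS26} for straight lines in the plane (compare \cite{Ei09}). Keep $D=2^r$, but let $k=rD/2$ and $V=\{0,\ldots,r-1\}\times\{0,\ldots,2rD-1\}$. Use the lines $y=ax+b$ with integers $0\le a<D$ and $0\le b<rD$. There are again $2Dk$ lines, each has $r$ points in $V$, and every point lies on at most $D$ of them. The same calculation gives $|\U|\ge2^{rk/2}=2^{|V|/8}$. By the Sauer--Shelah lemma, there is a $k$-shattered space with more than $|V|/128=\Omega(k\log k)$ points, and Lemma 2.2 applies with $\eps=1/(4k)$.

\end{document}
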